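# The cost of not knowing the variance in guaranteed fixed-width confidence intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hickernell, Jiang, Liu and Owen showed that a kurtosis bound $\kappa$ suffices to estimate a mean to within $\varepsilon$ with guaranteed probability $1-\alpha$, although the variance $\sigma^2$ is unknown. Kunsch, Novak and Rudolf determined the necessary sample size up to constant factors. We determine the exact leading constant and the exact order of the remainder. The smallest possible worst-case excess of the expected sample size over the central limit value $z_{\alpha/2}^2\sigma^2/\varepsilon^2$, on the range $\sigma/\varepsilon\le\bar r$, is of order $\kappa\log\big((1+\bar r^2/\kappa)/\alpha\big)$. This holds uniformly over $\kappa\ge4$, $\alpha\le1/4$ and $\bar r\ge 0$, and a three-stage procedure attains it.

## 1. Introduction

Let $Y,Y_1,Y_2,\dots$ be i.i.d. with mean $\mu$ and variance $\sigma^2$. For $\kappa\ge1$, let $\mathcal P_\kappa$ be the class of laws with $E(Y-\mu)^4\le\kappa\sigma^4<\infty$. As in [1], the case $\sigma=0$ is included.

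A *procedure* consists of an almost surely finite stopping time $N$ and an estimate $\hat\mu$ based on $Y_1,\dots,Y_N$. Both may use independent auxiliary random numbers. Fix $\varepsilon>0$ and $0<\alpha\le1/4$. A procedure is *valid* if
$$\Pr(|\hat\mu-\mu|\le\varepsilon)\ge1-\alpha\qquad\text{for every law in }\mathcal P_\kappa .$$

Let $\varphi$ be the standard normal density and $\bar\Phi$ its upper tail. Define $z=z_{\alpha/2}$ by $2\bar\Phi(z)=\alpha$, and put $r=\sigma/\varepsilon$. The benchmark sample size is $z^2r^2$. Even for normal data with known variance, no sequential procedure has a smaller worst-case expected sample size (Stein and Wald [3]). We call $EN-z^2r^2$ the *regret*.

### Previous results

**Hickernell, Jiang, Liu and Owen [1]** constructed a valid two-stage procedure. With variance inflation factor $\mathfrak C^2>1$ and $\tilde\alpha=1-\sqrt{1-\alpha}$, its expected cost is at least
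$$\mathfrak C^2z_{\tilde\alpha/2}^2\,r^2+\frac{(\kappa-1)(1-\tilde\alpha)}{\tilde\alpha\,(1-\mathfrak C^{-2})^2}.$$
Its regret therefore grows like $r^2$ and like $1/\alpha$.

**Kunsch, Novak and Rudolf [2]** have the best results I know of for this problem. Using medians of means, they obtain on $\mathcal P_\kappa$
$$EN\le C\kappa\big(1+(E|Y-\mu|/\varepsilon)^2\big)\log(1/\alpha).$$
The same scheme run with second moments gives $C(r^2+\kappa)\log(1/\alpha)$, which I also regard as known. They prove lower bounds of orders $r^2\log(1/\alpha)$ and $\kappa\log(1/\alpha)$. These results leave a constant factor in the leading term undetermined.

**Classical sequential analysis** reaches the constant $z^2$, but without validity on $\mathcal P_\kappa$. The coverage statements of Chow and Robbins [4] and of Mukhopadhyay and Datta [5] are asymptotic as $\varepsilon\to0$. Simons [6] obtained guaranteed coverage with regret bounded uniformly in $\sigma$, for normal data.

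**Recent work** treats intervals of random width at a fixed sample size. These attain the Gaussian width to first order [7, 8], or the optimal width up to constants [9]. They do not determine the regret of a fixed-width procedure.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. For all $\kappa\ge1$, $\alpha\in(0,1/4]$, $\varepsilon>0$ and $\eta\in(0,1]$, there is a valid procedure with at most three sampling stages such that, for every law in $\mathcal P_\kappa$,
$$EN\le(z^2+\eta)\,\frac{\sigma^2}{\varepsilon^2}+C\kappa\log\frac1{\alpha\eta}.$$

Hölder's inequality gives $\sigma^2\le\kappa(E|Y-\mu|)^2$, so the case $\eta=1$ already contains both upper bounds quoted from [2].

Define the minimax regret
$$R^*(\bar r)=\inf_{\text{valid procedures}}\ \sup_{\text{laws in }\mathcal P_\kappa,\ r\le\bar r}\ (EN-z^2r^2).$$
Validity is still required on all of $\mathcal P_\kappa$. The number $\bar r$ only specifies where the cost is assessed.

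**Theorem 2.** For all $\kappa\ge4$, $\alpha\in(0,1/4]$ and $\bar r\ge0$,
$$\frac{\kappa}{31}\,\log\frac{1+\bar r^2/\kappa}{\alpha}\ \le\ R^*(\bar r)\ \le\ C\kappa\,\log\frac{1+\bar r^2/\kappa}{\alpha},$$
with $C$ absolute. The upper bound holds for all $\kappa\ge1$.

**Corollary 3.** Let $\kappa\ge4$ and $\eta\in(0,1]$. If a valid procedure satisfies $EN\le(z^2+\eta)r^2+B$ on $\mathcal P_\kappa$, then
$$B\ge\frac{\kappa}{1550}\log\frac1{\alpha\eta}.$$

Thus Theorem 1 is optimal simultaneously in $\kappa$, $\alpha$ and $\eta$, even among fully sequential procedures. The number $z^2$ is the infimum of the achievable leading coefficients, and it is not attained. In particular, Simons's uniform bound on the regret does not extend to $\mathcal P_\kappa$.

The absolute constants in the procedure and in the upper bounds are effective, but I have not evaluated or optimized them.

### Method

Discarding the sample used for an accurate variance estimate costs a power of $r$, and so does using a Berry–Esseen bound. We avoid the first loss by reusing that sample, as in Hall's triple sampling [10]. A Poisson final sample size makes the moment generating function factorize despite the reuse. We avoid the second loss by adding a little Gaussian noise, which removes lattice effects, and by cancelling skewness between the two tails.

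To make the bound uniform in $\alpha$, we clip the observations at the scale used by Catoni [11] and add a skewness correction of Johnson's type [12]. The same skewness term appears in the fixed-sample moderate deviation theorem of [13]. The pilot estimate uses the interval-intersection method of Devroye, Lerasle, Lugosi and Oliveira [14], which follows an idea of Lepski.

## 2. The procedure

We use two standard Gaussian inequalities:
$$\bar\Phi(y)\le\bar\Phi(x)e^{-(y^2-x^2)/2}\quad(0\le x\le y),\qquad \varphi(x)\le2x\bar\Phi(x)\quad(x\ge1).\tag{1}$$
Since $\alpha\le1/4$, we have $z\ge1$, and (1) gives $z^2/2\le\log(1/\alpha)\le2z^2$.

Given $M\ge8j$ numbers, form $8j$ disjoint blocks of size $\lfloor M/(8j)\rfloor$. Let $\mathrm{MoM}_j$ be the $4j$-th smallest block mean. For i.i.d. inputs with mean $\nu$ and variance at most $\omega^2$,
$$\Pr\big(|\mathrm{MoM}_j-\nu|>8\omega\sqrt{j/M}\big)\le e^{-j}.\tag{2}$$
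Indeed, by Chebyshev's inequality each block mean deviates that much with probability at most $1/4$. By Hoeffding's inequality, at least half of them do so with probability at most $e^{-j}$.

The procedure uses absolute constants $H$ and $1\le A\le D$, chosen in Section 4. Put
$$\ell=\log\frac1{\alpha\eta},\qquad \zeta^2=z^2+4\eta,\qquad k=\lceil4\ell\rceil,\qquad M=\lceil1600\kappa k\rceil .$$
Then $\ell\ge\log4$ and $1\le\zeta^2\le5\ell$.

**Pilot.** Draw $Y_1,\dots,Y_{2M}$, and let $\tilde\mu=\mathrm{MoM}_k(Y_1,\dots,Y_M)$. For $1\le j\le k$, let $V_j$ be $\mathrm{MoM}_j$ of the $M$ numbers $(Y_{2i}-Y_{2i-1})^2/2$. Set
$$d_j=\tfrac15\sqrt{j/k},\qquad I_j=\big[V_j/(1+d_j),\ V_j/(1-d_j)\big].$$
Take the smallest $j$ for which $I_j\cap\dots\cap I_k$ is nonempty. Let $s^2$ be the left endpoint of that intersection.

**Small branch.** If $\zeta^2s^2\le D\kappa\ell\varepsilon^2$, put $j=\lceil4\zeta^2\rceil$. Return $\mathrm{MoM}_j$ of $8j+\lceil96js^2/\varepsilon^2\rceil$ fresh observations.

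**Main branch.** Otherwise put
$$a=\frac{\zeta^2}{\varepsilon^2}+\frac{A\kappa\ell}{s^2},\qquad m=\Big\lceil\frac{as^2}{48}\Big\rceil .$$
Let $X_1,X_2,\dots$ be fresh observations clipped to the interval $[\tilde\mu-s^2/\varepsilon,\ \tilde\mu+s^2/\varepsilon]$.

1. Draw $X_1,\dots,X_{3m}$ and group them into $m$ triples. Let $\bar v$ and $\bar w$ be the averages over the triples of
$$v=\tfrac12(X_1-X_2)^2,\qquad w=(X_1-X_2)^2(X_1-X_3).$$
2. Generate $K\sim\mathrm{Poisson}(a\bar v)$. Continue sampling until there are $N'=\max(K,3m)$ clipped observations.
3. Generate an independent $\xi\sim\mathcal N(0,\tau^2)$, where $\tau^2=H\kappa\ell s^2$. Return
$$\hat\mu=\frac1{N'}\Big(\sum_{i=1}^{N'}X_i+\frac{a\varepsilon^2}{3s^2}\,\bar w+\xi\Big).$$

If $\sigma=0$, the procedure returns $\mu$ after $O(\kappa\ell)$ observations. In Sections 3–5 we therefore assume $\sigma>0$.

## 3. The pilot

Put $\rho=\sigma^2/s^2$, and define the good event
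$$G=\{s>0,\ |\rho-1|\le\tfrac12,\ |\tilde\mu-\mu|\le\sigma\}.$$

**Lemma 4.** We have $\Pr(G^c)\le3e^{-4\ell}$ and $Es^4\le7\sigma^4$. For every real $b$,
$$E\big[\cosh(b(\rho-1));\,G\big]\le e^{b^2/k}.$$

*Proof.* The variable $(Y_2-Y_1)^2/2$ has mean $\sigma^2$ and variance $(E(Y-\mu)^4+\sigma^4)/2\le\kappa\sigma^4$. By (2), $\Pr(\sigma^2\notin I_j)\le e^{-j}$.

Hence $\sigma^2\in I_j\cap\dots\cap I_k$ with probability at least $1-2e^{-j}$. On that event both $s^2$ and $\sigma^2$ lie in $I_j$, so $s>0$ and
$$|\rho-1|\le\frac{2d_j}{1-d_j}\le\tfrac12\sqrt{j/k}.$$
Taking $j=k$, and applying (2) to $\tilde\mu$, gives the bound on $\Pr(G^c)$.

Let $W=4k(\rho-1)^2$ on $G$ and $W=0$ elsewhere. Then $W\le k$, and the above shows $\Pr(W>j)\le2e^{-j}$ for all integers $j\ge0$. So $\Pr(W>y)\le6e^{-y}$ for all $y\ge0$, and $EW^i\le6\,i!$. Since $(2i)!\ge2^i(i!)^2$,
$$E[\cosh(b(\rho-1));G]\le1+\sum_{i\ge1}\frac6{i!}\Big(\frac{b^2}{8k}\Big)^i\le e^{b^2/k}.$$

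Finally, $s^2\le\frac54V_k$. The number $V_k^2$ is at most twice the average of the squared block means. Each block has size at least $\kappa$, so each squared block mean has expectation at most $2\sigma^4$. Thus $Es^4\le\frac{25}{16}\cdot4\sigma^4\le7\sigma^4$. ∎

## 4. The error probability in the main branch

Put $\delta=\kappa\ell/r^2$. This number does not depend on the pilot.

**Proposition 5.** The constants $H,A,D$ can be chosen so that, conditionally on any pilot in $G$ that leads to the main branch,
$$\Pr(|\hat\mu-\mu|>\varepsilon)\le\alpha\,e^{-\eta-13\delta}\cosh\big(7\sqrt{\ell\delta}\,(\rho-1)\big)+3e^{-4\ell}.$$

*Proof.* All probabilities in this proof are conditional on the pilot. We choose absolute constants in the order $c_1,c_2,H,A,D$. Constants written $C$ or $O(\cdot)$ are absolute and do not depend on constants not yet fixed. In particular, they never depend on $A$ or $D$. "For large $D$" means that $D$ exceeds a threshold depending only on $c_1,c_2,H,A$.

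### Step 0. Normalization

Shift and rescale so that $\mu=0$ and $\sigma=1$. Then $s^2=1/\rho$ and $\delta=\kappa\ell\varepsilon^2$. Put
$$n=a,\qquad x=\varepsilon\sqrt n,\qquad\lambda=n/m,\qquad\gamma=EY^3 .$$
Note that $|\gamma|\le E|Y|^3\le\sqrt\kappa$. The branch condition, $A\le D$ and $\frac12\le\rho\le\frac32$ give
$$x^2=\zeta^2+A\rho\delta,\quad 1\le x^2\le2\zeta^2\le10\ell,\quad n\ge\frac{D\kappa\ell}2,\quad\delta\le\frac{2\zeta^2}D,\quad\kappa\varepsilon^2\le\frac{10}D.\tag{3}$$
For large $D$ we therefore have $12\le\lambda\le72$, $\varepsilon\le1/6$ and $\kappa\varepsilon^2\le1$.

The clipping interval contains $[-\frac1{2\varepsilon},\frac1{2\varepsilon}]$ and lies inside $[-\frac3\varepsilon,\frac3\varepsilon]$. So the clipped version $X$ of $Y$ lies between $0$ and $Y$, and equals $Y$ when $|Y|\le\frac1{2\varepsilon}$. Consequently
$$|X|\le3/\varepsilon,\qquad EX^4\le\kappa,\qquad|EX^j-EY^j|\le\kappa(2\varepsilon)^{4-j}\quad(j=1,2,3).\tag{4}$$
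It follows that
$$Ev=1+O(\kappa\varepsilon^2),\quad Ev^2=O(\kappa),\quad Ew=O(\sqrt\kappa),\quad Ew^2=O(\kappa/\varepsilon^2),\quad|w|=O(\varepsilon^{-3}).\tag{5}$$

For one triple put
$$T=\sum_{i=1}^3(X_i-\varepsilon)+\tfrac13\lambda\rho\varepsilon^2w .$$
Let $Z_1$ be the sum of $T$ over the $m$ triples, and let $Z=Z_1+\sum_{3m<i\le N'}(X_i-\varepsilon)$. Then
$$\{\hat\mu>\varepsilon\}=\{Z+\xi>0\}.$$

### Step 1. The event $K<3m$ is negligible

By (4) and (5), $|\varepsilon T|\le C$, $ET=O(\varepsilon)$ and $ET^2=O(1)$. Let $\theta=c_1/\kappa$ and $b\in\{0,\varepsilon\}$. The variable $bT-\lambda\theta v$ is bounded above by $C$, so Taylor's formula gives
$$Ee^{bT-\lambda\theta v}\le1-\lambda\theta\,Ev+C(\varepsilon^2+\kappa\theta^2).$$
Here $\kappa\theta^2=c_1\theta$ and $\varepsilon^2\le10\theta/(c_1D)$. Fix $c_1\le1/2$ small enough that, for large $D$, the right side is at most $e^{-3\lambda\theta/4}$.

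Given the triples, the expectation of $y^K$ is $e^{n\bar v(y-1)}$ for every complex $y$. Also $(1-\theta)^{-3m}\le e^{6m\theta}\le e^{n\theta/2}$. Hence
$$E\big[e^{bZ_1}(1-\theta)^{K-3m}\big]\le e^{-n\theta/4}\qquad(b=0,\varepsilon).\tag{6}$$
In particular, for large $D$,
$$\Pr(K<3m)\le e^{-n\theta/4}\le e^{-4\ell}.\tag{7}$$

### Step 2. The moment generating function

Let $u_0=c_2/\sqrt\kappa$, where $c_2\le1/2$ is small and will be fixed in Step 3. For large $D$ we have $\varepsilon\le u_0$. Consider $t=\varepsilon+iu$ with $|u|\le u_0$, so that $\varepsilon\le|t|$ and $\kappa|t|^2\le2c_2^2$.

We use the bound
$$\Big|e^y-\sum_{j<q}y^j/j!\Big|\le|y|^q\max(1,e^{\operatorname{Re}y})\qquad(y\in\mathbb C).\tag{8}$$
Let $f_j=E[X^je^{tX}]$. Since $\operatorname{Re}(tX)\le3$, (4) and (8) give
$$f_0=1+\tfrac12t^2+\tfrac16\gamma t^3+O(\kappa|t|^4),\qquad f_1=O(|t|),$$
$$f_2=1+\gamma t+O(\kappa|t|^2),\qquad f_3=\gamma+O(\kappa|t|).$$
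Therefore $\chi(t):=Ee^{t(X-\varepsilon)}$ satisfies
$$\chi(t)-1=\tfrac12t^2-\varepsilon t+\tfrac16\gamma t^3+O(\kappa|t|^4)=O(|t|^2).\tag{9}$$
For small $c_2$ it follows that $|f_0|\ge1/2$ and
$$1-\theta\le|\chi(t)|\le\chi(\varepsilon)\le1.\tag{10}$$

Define $\Psi(t)=E[e^{tZ_1}\chi(t)^{K-3m}]$. The Poisson formula gives $\Psi(t)=g^m$, where
$$g=f_0^{-3}E\big[e^{tS}e^U\big],\qquad S=X_1+X_2+X_3,\qquad U=\lambda\big((\chi(t)-1)v+\tfrac13\rho\varepsilon^2tw\big).$$
By (5) and (10), $\operatorname{Re}U\le C$. By (5) and (9), $E|U|^2=O(\kappa|t|^4)$. Since $|e^{tS}|\le e^9$, (8) yields
$$g=1+f_0^{-3}E[e^{tS}U]+O(\kappa|t|^4).$$

Put $F_j=f_j/f_0$. Expanding the polynomials $v$ and $w$ gives
$$f_0^{-3}E[e^{tS}v]=F_2-F_1^2=1+\gamma t+O(\kappa|t|^2),$$
$$f_0^{-3}E[e^{tS}w]=F_3-3F_1F_2+2F_1^3=\gamma+O(\kappa|t|).$$
Together with (9), this shows
$$g=1+\lambda\big(\tfrac12t^2-\varepsilon t+\gamma p(t)\big)+O(\kappa|t|^4),\qquad p(t)=\tfrac23t^3-\varepsilon t^2+\tfrac13\rho\varepsilon^2t .$$
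Since $g-1=O(|t|^2)$, for small $c_2$ we may take logarithms and obtain
$$\Psi(t)=\exp\Big\{n\big(\tfrac12t^2-\varepsilon t+\gamma p(t)\big)+O(n\kappa|t|^4)\Big\}.\tag{11}$$
The skewness correction was chosen so that $p(\varepsilon)=(\rho-1)\varepsilon^3/3$, which vanishes when the pilot variance is exact.

### Step 3. Linearization

Put
$$y=u\sqrt n,\qquad h=n\gamma p(\varepsilon),\qquad Q(y)=n\big(p(t)-p(\varepsilon)\big).$$
Since $\tau^2\le2H\kappa\ell$, (11) becomes
$$\Psi(t)e^{\tau^2t^2/2}=\exp\big\{h-\tfrac12(x^2+y^2)+\gamma Q(y)+\Delta(y)\big\},\tag{12}$$
where
$$|\gamma Q|\le C\sqrt{\kappa/n}\,|y|(x^2+y^2),\qquad|\Delta|\le C\frac\kappa n(x^2+y^2)^2+H\frac{\kappa\ell}n(x^2+y^2).\tag{13}$$
By (3) and $|u|\le u_0$,
$$\kappa\ell x^2/n=\delta,\qquad\kappa x^4/n\le10\delta,\qquad\kappa y^2/n\le c_2^2,\qquad\kappa\ell/n\le2/D .$$
Hence
$$|\gamma Q|+|\Delta|\le C\sqrt\delta\,|y|+(C+H)\delta+(Cc_2+2H/D)y^2 .$$

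Now fix $c_2$ small enough for Step 2 and so that $Cc_2\le1/16$ here. Fix $H=12/c_2^2$. Since $C\sqrt\delta|y|\le y^2/8+2C^2\delta$, for large $D$ we get
$$|\gamma Q|+|\Delta|\le\tfrac14y^2+C\delta.\tag{14}$$
Because $x^2+y^2\le x^2(1+y^2)$, (13) also gives
$$|\gamma Q|\le C\sqrt\delta\,(1+y^2)^{3/2},\qquad|\Delta|\le C\delta(1+y^2)^2.\tag{15}$$
For complex $b,c$ we have $|e^{b+c}-1-b|\le(|b|^2+|c|)e^{|b|+|c|}$. Therefore
$$|e^{\gamma Q+\Delta}-1-\gamma Q|\le C\delta e^{C\delta}(1+y^2)^3e^{y^2/4}.\tag{16}$$
None of these bounds requires $\delta$ to be small.

### Step 4. Inversion

For real $b$, Laplace inversion gives
$$\Pr(b+\xi>0)=\frac1{2\pi}\int_{\mathbb R}e^{tb+\tau^2t^2/2}\,\frac{du}t,\qquad t=\varepsilon+iu.$$
Conditioning on the triples and on $K$, we have for all $u$
$$\Psi_+(t):=E[e^{tZ};K\ge3m]=E[e^{tZ_1}\chi(t)^{K-3m};K\ge3m].$$
In particular $|\Psi_+(t)|\le\Psi(\varepsilon)<\infty$. By Fubini's theorem,
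$$\Pr(\hat\mu>\varepsilon,\ K\ge3m)=\frac1{2\pi}\int_{\mathbb R}\Psi_+(t)\,e^{\tau^2t^2/2}\,\frac{du}t.\tag{17}$$
We bound the real part of this integral in three pieces.

*(a) The range $|u|>u_0$.* We have $\tau^2u_0^2\ge\frac23Hc_2^2\ell=8\ell$. By (12) and (14) at $y=0$, this range contributes at most
$$\frac{e^{h-x^2/2+C\delta}}\pi\int_{u_0}^\infty e^{-\tau^2u^2/2}\frac{du}u\ \le\ e^{h-x^2/2+C\delta}\,\frac{e^{-4\ell}}{8\pi\ell}\ \le\ \eta\,\bar\Phi(x)e^{h+C\delta}.$$
The last inequality uses (1) and $x^2\le10\ell$.

*(b) Replacing $\Psi_+$ by $\Psi$ on $|u|\le u_0$.* By (6) and (10), $|\Psi-\Psi_+|\le e^{-n\theta/4}$ there. Since $1/|t|\le1/\varepsilon\le\sqrt n$, the replacement changes (17) by at most
$$\sqrt{n/\kappa}\,\exp\big(H\delta-c_1n/(4\kappa)\big).$$
By (3), this is at most $e^{-4\ell}$ for large $D$.

*(c) The main part.* By (12), what remains is the real part of
$$\frac{e^h}{2\pi}\int_{|y|\le u_0\sqrt n}e^{-(x^2+y^2)/2}\,e^{\gamma Q+\Delta}\,\frac{dy}{x+iy}.$$
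Write $e^{\gamma Q+\Delta}$ as $1+\gamma Q$ plus a remainder.

The inversion formula for a standard normal variable gives
$$\frac1{2\pi}\int_{\mathbb R}e^{-(x^2+y^2)/2}\frac{dy}{x+iy}=\bar\Phi(x).$$
This integrand has positive real part, so the term $1$ contributes at most $e^h\bar\Phi(x)$.

The term $\gamma Q$ contributes $e^h\bar\Phi(x)\gamma J$, where the real number $J$ depends only on $n,\varepsilon,\rho,u_0$. By (1), (15) and $|x+iy|\ge x$, we have $|\gamma J|\le C\sqrt\delta$.

In the same way, (16) shows that the remainder contributes at most $C\delta e^{C\delta}e^h\bar\Phi(x)$.

Adding the three pieces, and using $1+(C\delta+\eta)e^{C\delta}\le e^{\eta+2C\delta}$, we obtain
$$\Pr(\hat\mu>\varepsilon,\ K\ge3m)\le\bar\Phi(x)\,e^h\big(e^{\eta+C\delta}+\gamma J\big)+e^{-4\ell}.\tag{18}$$

### Step 5. Adding the two tails

Replace $Y,\tilde\mu,\xi$ by their negatives. This reverses the signs of $\hat\mu$, $\gamma$ and $h$, and leaves $x$, $J$ and $K$ unchanged. So (18) also bounds the lower tail, with $-\gamma$ and $-h$ in place of $\gamma$ and $h$. With (7),
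$$\Pr(|\hat\mu|>\varepsilon)\le2\bar\Phi(x)\big(e^{\eta+C\delta}\cosh h+\gamma J\sinh h\big)+3e^{-4\ell}.$$
We have
$$|\gamma J\sinh h|\le|\gamma J|\,|h|\cosh h\le(C\delta+h^2/2)\cosh h,\qquad(1+h^2/2)\cosh h\le\cosh2h .$$
The bracket is therefore at most $e^{\eta+C_*\delta}\cosh2h$, for an absolute constant $C_*$ independent of $A$ and $D$.

By (1) and (3),
$$2\bar\Phi(x)\le\alpha e^{-2\eta-A\delta/4},\qquad|2h|\le\tfrac23x^2\sqrt\kappa\,\varepsilon|\rho-1|\le7\sqrt{\ell\delta}\,|\rho-1| .$$
Fix $A=4(C_*+13)$. Then fix $D\ge\max(A,26)$ large enough for all the preceding steps. This proves the proposition. ∎

## 5. Proof of Theorem 1

**Coverage.** Consider a pilot in $G$ that leads to the small branch. Since $\sigma^2\le\frac32s^2$, (2) bounds the conditional error probability by
$$e^{-4\zeta^2}\le\alpha e^{-\eta-\zeta^2}.$$

Suppose first that $13\delta>\zeta^2$. By (3), the main branch cannot occur on $G$. The probability of an error on $G$ is then at most $\alpha e^{-\eta}$.

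Suppose instead that $13\delta\le\zeta^2$. Then the bound of Proposition 5 holds on $G$ in both branches. Lemma 4 gives
$$E\big[\cosh(7\sqrt{\ell\delta}(\rho-1));G\big]\le e^{49\ell\delta/k}\le e^{13\delta}.$$

In either case, adding $\Pr(G^c)$,
$$\Pr(|\hat\mu-\mu|>\varepsilon)\le\alpha e^{-\eta}+6e^{-4\ell}\le\alpha(1-\eta/2)+6(\alpha\eta)^4\le\alpha .$$

**Cost.** From now on $C$ may depend on the absolute constants $A$ and $D$. The pilot and the small branch each use at most $C\kappa\ell$ observations.

In the main branch, $a\le2\zeta^2/\varepsilon^2$. Clipping does not increase variance, so $E[K\mid\text{pilot}]\le a\sigma^2$. On $G$, with $n=a\sigma^2$, (7) gives
$$E[N'\mid\text{pilot}]\le n+3m\,e^{-n\theta/4}\le n+4/\theta\le\zeta^2r^2+C\kappa\ell .$$

Off $G$, use $N'\le K+3m$ to get $E[N'\mid\text{pilot}]\le2\zeta^2(\sigma^2+s^2)/\varepsilon^2+3$. By Lemma 4 and the Cauchy–Schwarz inequality, this case contributes at most
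$$C\ell e^{-2\ell}r^2+3\le C\eta r^2+3 .$$

Altogether $EN\le(z^2+C_1\eta)r^2+C\kappa\ell$ for an absolute $C_1\ge4$. Running the procedure with $\eta/C_1$ in place of $\eta$ proves Theorem 1. ∎

**Remark.** In [1] the cost is measured by quantiles of $N$, and the same leading term holds in that sense. In the main branch on $G$, we have $3m\le n/4$, and (5) gives $\operatorname{Var}(K\mid\text{pilot})\le C\kappa n$. By Chebyshev's inequality, for any $\beta\in(0,1)$, with probability at least $1-\beta-3(\alpha\eta)^4$,
$$N\le(z^2+\eta)r^2+Czr\sqrt{\kappa/\beta}+C\kappa\log\frac1{\alpha\eta}.$$

## 6. Proofs of Theorem 2 and Corollary 3

For the upper bound in Theorem 2, take $\eta=(1+\bar r^2/\kappa)^{-1}$ in Theorem 1. Then $\eta r^2\le\kappa$ whenever $r\le\bar r$.

The lower bound combines the rare-event idea of [15] and [2] with the Bayesian argument for normal means due to Wolfowitz [16]. A procedure that stops quickly on constant data spends some of its error probability on laws that only look constant. Convexity shows that this loss must be repaid in samples.

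Notation in this section is independent of Sections 2–5. Rescale so that $\varepsilon=1$. Take a valid procedure whose regret is at most $R<\infty$ whenever $r\le\bar r$.

**A family of laws.** Put $p=3/\kappa\le3/4$ and $q=1-p$, and let $b>0$. Under $P_\mu$, an observation equals $0$ with probability $q$ and is drawn from $\mathcal N(\mu/p,\ b/p^2)$ otherwise. Its mean is $\mu$ and its variance is $\sigma^2=(b+q\mu^2)/p$. Its fourth central moment is
$$p^{-3}\big(q(p^3+q^3)\mu^4+6q^2\mu^2b+3b^2\big)\le3p^{-3}(b+q\mu^2)^2=\kappa\sigma^4 ,$$
because $p^3+q^3=1-3pq\le3q$ for $p\le3/4$. So $P_\mu\in\mathcal P_\kappa$ for every $\mu$.

Let $S$ be the number of nonzero values among $Y_1,\dots,Y_N$. Let $E_*$ denote expectation when all observations are $0$. That law has $r=0$, so $E_*N\le R$. Summing over the values of $N$ and applying Jensen's inequality,
$$\pi_0:=P_\mu(S=0)=E_*q^N\ge q^R\ge e^{-2pR}.\tag{19}$$
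The number $\pi_0$ depends on neither $\mu$ nor $b$.

**The Bayes bound.** Give $\mu$ the prior $\mathcal N(0,1/I)$. Zero observations, the stopping rule and the auxiliary randomness contribute likelihood factors that are free of $\mu$. So the posterior at time $N$ is normal with precision $T=I+S/b$.

Any interval of half-width $1$ then misses $\mu$ with posterior probability at least $\psi(T)$, where $\psi(t)=2\bar\Phi(\sqrt t)$. Validity implies
$$\alpha\ge E\psi(T),\tag{20}$$
where the expectation includes the prior. In particular $\alpha\ge\pi_0\psi(I)$. Letting $I\to0$ and using (19),
$$2pR\ge\log(1/\alpha).\tag{21}$$
This recovers the fixed-cost lower bound of [2].

**The dependence on $\bar r$.** If $\bar r=0$, (21) proves the theorem. Otherwise take $b=p\bar r^2/2$. We claim that
$$4pR\ge\log(b/25).\tag{22}$$
If $b<256$, this follows from (21). If $pR>\sqrt b$, it is immediate. So assume $b\ge256$ and $pR\le\sqrt b$, and take $I=b^{-1/2}\le1/16$.

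The function $\psi$ is convex, with $\psi(z^2)=\alpha$ and $\psi'(z^2)=-\beta$, where $\beta=\varphi(z)/z$. Note that $\beta\le\beta z^2\le\varphi(1)<1/4$. We have the pointwise inequality
$$\psi(T)\ge\alpha-\beta(T-z^2)+\tfrac14\mathbf 1\{S=0\}.\tag{23}$$
For $S>0$ this is the tangent-line inequality. For $S=0$ it holds because $\psi(I)\ge2\bar\Phi(1/4)>3/4$.

If $\mu^2\le b$, then $\sigma^2\le2b/p=\bar r^2$. Wald's identity and the regret bound give
$$E_\mu S=p\,E_\mu N\le z^2(b+\mu^2)+pR .$$
Hence $E_\mu T-z^2\le2I+z^2\mu^2/b$, and (23) yields
$$E_\mu\psi(T)\ge\alpha+\tfrac14\pi_0-\tfrac14(2I+\mu^2/b).$$

Under the prior, $E\mu^2/b=I$, so $\{\mu^2\le b\}$ has probability at least $1-I$. Integrate the last display over this set, and use $\psi\ge0$ elsewhere. Then (20) gives
$$\alpha\ge(1-I)\big(\alpha+\tfrac14\pi_0\big)-\tfrac34I .$$
Since $\alpha\le1/4$, it follows that $\pi_0\le4I/(1-I)\le5/\sqrt b$. With (19), this proves (22).

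**Conclusion.** Put $y=\bar r^2/\kappa$, so that $b/25=3y/50$. We have $1+y\le\frac{53}3\max(1,3y/50)$ and $\log\frac{53}3\le2.1\log(1/\alpha)$. By (21) and (22),
$$\log\frac{1+y}\alpha\le3.1\cdot2pR+4pR\le\frac{31R}\kappa .$$
This proves Theorem 2. ∎

**Proof of Corollary 3.** Take $\bar r^2=\kappa/(50\eta)$. The regret on $r\le\bar r$ is at most $B+\kappa/50$. Theorem 2 and concavity of the logarithm give
$$B+\frac\kappa{50}\ge\frac\kappa{31}\Big(\log\frac1\alpha+\log\Big(1+\frac1{50\eta}\Big)\Big)\ge\frac\kappa{31}\Big(\log\frac1\alpha+\frac1{50}\log\frac1\eta\Big).$$
Since $\frac1{50}\le\frac1{62}\log\frac1\alpha$, the corollary follows. ∎
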